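\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\mathbb Z}

\title{\bf A short proof of the Hutchcroft--Lopez relation between isoperimetry and total variation decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Hutchcroft and Lopez, which finds sets of small boundary in an amenable graph using the total variation distance between random walks started at neighboring vertices. The sets are level sets of one explicit truncation of the transition kernel, and the argument needs neither tail estimates nor couplings. It also removes the logarithmic factors from the original bounds on the diameter and the volume.
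\end{abstract}

\section{Introduction}

A graph on which the random walk quickly forgets a small change in its starting point should have poor expansion. Hutchcroft and Lopez \cite{HL} proved a quantitative form of this principle, and used it to sharpen the theorem of Salez \cite{Salez} that bounded-degree expanders cannot have non-negative Ollivier--Ricci curvature. In this note we prove a stronger form of their inequality by a first-moment argument.

\medskip

We begin with notation. Throughout, $G=(V,E)$ is a connected, bounded-degree graph with at least two vertices, and distances and diameters are measured in its graph metric $d$. For finite $W\subseteq V$, let $\deg(W)=\sum_{w\in W}\deg(w)$ and let $\partial W$ be the set of edges between $W$ and its complement. The graph is \textbf{amenable} if $|\partial W|/\deg(W)$ has infimum zero over non-empty finite sets; this includes all finite graphs. Let $P$ be the transition matrix of simple random walk with holding probability $1/2$. Its \textbf{total variation profile} is
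\[
\TV_n:=\sup_{x\sim y}\frac12\sum_{z}|P^n(x,z)-P^n(y,z)|,
\]
and its \textbf{displacement} and \textbf{entropy} at time $n$ are
\[
D_n:=\sup_x\sum_z P^n(x,z)\,d(x,z)
\qquad\text{and}\qquad
H_n:=\sup_x\sum_z P^n(x,z)\log\frac1{P^n(x,z)}.
\]
Both are positive and finite for $n\geq1$. With $D_n^*=\max_{m\leq n}D_m$ and $H_n^*=\max_{m\leq n}H_m$, and with the convention $\log(1/0)=\infty$, the main theorem of \cite{HL} reads as follows.

\begin{theorem}[Hutchcroft--Lopez]
\label{thm:HL}
Let $G$ be amenable with degrees at most $M$, and let $n\geq1$. There is a non-empty finite set $W\subseteq V$ such that $|\partial W|\leq4\TV_n\deg(W)$,
\[
\diam(W)\leq\min\Bigl\{2n,\,CD_n^*\log\frac1{\TV_n}\Bigr\},
\quad\text{and}\quad
\log|W|\leq\min\Bigl\{2Mn,\,C(H_n^*+\log n)\log\frac1{\TV_n}\Bigr\},
\]
where $C<\infty$ depends only on $M$.
\end{theorem}

We will deduce this from the following statement, in which the factors $\log(1/\TV_n)$, the term $\log n$, and the maxima over earlier times are all absent.

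\begin{theorem}
\label{thm:main}
Let $G$ be amenable with degrees at most $M$, and let $n\geq1$. There is a non-empty finite set $W\subseteq V$ such that $|\partial W|\leq4\TV_n\deg(W)$,
\[
\diam(W)\leq\min\{2n,\,22D_n\},
\qquad\text{and}\qquad
|W|\leq\min\bigl\{(M+1)^n,\,Me^{4H_n+3}\bigr\}.
\]
\end{theorem}

\begin{remark}
The proof in \cite{HL} conditions each walk on the event that its displacement $d(X_0,X_n)$ and information $-\log P^n(X_0,X_n)$ are not too large. The probability of the discarded event is \emph{added} to the total variation bound, so it has to be $O(\TV_n)$. This is arranged by exponential tail estimates, which are proved using stopping times, a maximal inequality, and the massive Green metric. The set is then found using the simultaneous coupling of Angel and Spinka \cite{AS} and a mass-transport argument.

We instead truncate the kernel in a way that only \emph{doubles} the total variation bound, however much mass is removed. We can then afford to discard almost half of the mass, and for this the first moments $D_n$ and $H_n$ suffice. The tail estimates and the random partition of \cite{HL}, which have their own interest, are neither used nor recovered here.
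\end{remark}

Theorem~\ref{thm:main} also removes the iterated logarithm from the bound in \cite[Corollary 1.3]{HL} on the \textbf{isoperimetric profile} $\Phi(v):=\inf\{|\partial W|/\deg(W):0<\deg(W)\leq v\}$. Indeed, taking $n=\lfloor c(\log v)^{1/\alpha}\rfloor$ for a small constant $c>0$ gives the following.

\begin{corollary}
If $G$ is amenable, $H_n=O(n^\alpha)$, and $\TV_n=O(n^{-\beta})$ for some $\alpha,\beta>0$, then $\Phi(v)=O((\log v)^{-\beta/\alpha})$ as $v\to\infty$.
\end{corollary}

\begin{example}
On $\Z^k$ the quantities $D_n$ and $1/\TV_n$ have order $\sqrt n$, while $H_n$ has order $\log n$. By the isoperimetric inequality, a set with boundary-to-volume ratio $O(n^{-1/2})$ has volume at least of order $n^{k/2}$ and hence diameter at least of order $\sqrt n$. The bounds of Theorem~\ref{thm:main} on $\diam(W)$ and $\log|W|$ are therefore sharp up to constant factors. The diameter bound gives $\Phi(v)=O(v^{-1/k})$, which is the correct order.
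\end{example}

\medskip
\noindent\textbf{Relation to earlier work.}
The closest result since \cite{HL} is due to Gournay \cite[Section 4]{Gournay}, who uses the coarea formula to bound the $\ell^1$ norm of the gradient of a probability measure from below in terms of its entropy and the isoperimetric profile. On a Cayley graph, symmetry makes this norm for the time-$n$ distribution comparable to $\TV_n$, and his inequality gives the volume half of Theorem~\ref{thm:HL} without logarithmic loss. That inequality does not control the diameter of the set. He also proves that $\TV_n\geq1/(44D_n)$ on infinite Cayley graphs when $D_n\geq1$ \cite[Section 3]{Gournay}. Brena, Hutchcroft, and M\"unch \cite[Section 3]{BHM} keep the coupling construction of \cite{HL} and compare the expected logarithmic size of its cells with the entropy, for transitive graphs and on average for finite graphs. Theorem~\ref{thm:main} controls the diameter and volume of the same set and assumes no symmetry.

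The tools we use are classical. Section~\ref{sec:sets} is Namioka's level-set argument \cite{Namioka}, combined with an average over the second variable of a kernel, as in the proof by Brodzki, Niblo, \v{S}pakula, Willett, and Wright that property A implies uniform local amenability \cite[Lemma 2.3 and Proposition 3.2]{BNSWW}. Subtracting a constant to obtain a function of small support is a standard step in heat kernel estimates \cite{Grigoryan}, and cutoff functions smoothed by the heat flow are familiar from the study of lower Ricci curvature bounds \cite{MN}. What we add is the kernel \eqref{eq:f}, which combines the last two devices so as to impose both size constraints at the cost of a constant factor.

\subsection{The application to non-negative curvature}

A graph has \textbf{non-negative Ollivier--Ricci curvature} if, for all $x\sim y$, the measures $P(x,\cdot)$ and $P(y,\cdot)$ admit a coupling with expected distance at most $1$. If its degrees are at most $M$, such a graph is amenable and satisfies $\TV_n\leq\sqrt{20M/(n+1)}$; see \cite{Salez,MS} and \cite[Section 2.1]{BHM}. Theorem~\ref{thm:main} then gives
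\[
\Phi\bigl((M+1)^{n+1}\bigr)\leq4\sqrt{\frac{20M}{n+1}}\qquad\text{for every }n\geq1,
\]
which recovers the estimate $\Phi(v)=O(\sqrt{M\log M/\log v})$ of \cite{HL}. Much more is now known about the geometry of these graphs for fixed $M$; see for example \cite{BHM,Zhou}.

\section{Truncation of the random walk kernel}
\label{sec:kernel}

In this section we replace $P^n$ by a kernel whose columns have small support, while its rows keep more than half of their mass and still vary slowly. Amenability is not needed for this step.

\begin{prop}
\label{prop:kernel}
Let $G$ have degrees at most $M$ and let $n\geq1$. There is a function $f:V\times V\to[0,1]$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For each $z$, the set $S_z=\{x:f(x,z)>0\}$ lies in the ball of radius $\min\{n,11D_n\}$ around $z$ and has at most $Me^{4H_n+3}$ elements.
\item[\textup{(ii)}] For each $x$, we have $\frac{11}{20}\leq\sum_zf(x,z)\leq1$.
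\item[\textup{(iii)}] For each $x\sim y$, we have $\sum_z|f(x,z)-f(y,z)|\leq4\TV_n$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Write $p=P^n$ and $\delta=e^{-4H_n-3}$. Consider a truncated metric and its average under the walk,
\[
\rho(x,z)=\min\Bigl\{\frac{d(x,z)}{10D_n},\,2\Bigr\}
\qquad\text{and}\qquad
q(x,z)=\sum_wp(x,w)\rho(w,z).
\]
Both take values in $[0,2]$. The triangle inequality for $\rho$ and the definition of $D_n$ give
\begin{equation}
\label{eq:close}
|q(x,z)-\rho(x,z)|\leq\sum_wp(x,w)\rho(x,w)\leq\frac1{10}.
\end{equation}
Writing $[a]_+=\max\{a,0\}$, we define
\begin{equation}
\label{eq:f}
f(x,z)=\bigl[\,p(x,z)\bigl(1-q(x,z)\bigr)-\delta\,\bigr]_+ .
\end{equation}

(i) If $x\in S_z$, then $q(x,z)<1$ and $p(x,z)>\delta$. The first inequality and \eqref{eq:close} give $\rho(x,z)<11/10$, so that $d(x,z)<11D_n$. The second gives $d(x,z)\leq n$ and, since the degree measure is stationary,
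\[
\delta|S_z|\leq\sum_x\deg(x)p(x,z)=\deg(z)\leq M.
\]

(ii) We have $p-pq-\min\{p,\delta\}\leq f\leq p$ pointwise, the left-hand side being non-positive when $p<\delta$. Using both inequalities of \eqref{eq:close},
\[
\sum_zp(x,z)q(x,z)\leq\frac1{10}+\sum_zp(x,z)\rho(x,z)\leq\frac15.
\]
Since $s\mapsto s\log(e/s)$ is increasing on $[0,1]$, the quantity $u=\min\{p,\delta\}$ satisfies $u\log(e/\delta)\leq u\log(e/u)\leq p\log(e/p)$. Hence
\[
\sum_z\min\{p(x,z),\delta\}\leq\frac{1+H_n}{\log(e/\delta)}=\frac14,
\]
and the claim follows because $1-\frac15-\frac14=\frac{11}{20}$.

(iii) Let $x\sim y$. Since the rows of $p$ sum to one and $|\rho-1|\leq1$,
\[
|q(x,z)-q(y,z)|=\Bigl|\sum_w\bigl(p(x,w)-p(y,w)\bigr)\bigl(\rho(w,z)-1\bigr)\Bigr|\leq2\TV_n.
\]
As $a\mapsto[a-\delta]_+$ is $1$-Lipschitz and $|1-q|\leq1$, it follows that
\[
|f(x,z)-f(y,z)|\leq|p(x,z)-p(y,z)|+2\TV_n\,p(y,z).
\]
Each term on the right sums over $z$ to at most $2\TV_n$.
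\end{proof}

\begin{remark}
Using $\rho$ in place of $q$ in \eqref{eq:f} would give an error of order $1/D_n$ in (iii). This would then have to be compared with $\TV_n$, and the comparison fails on a finite graph at large times. Averaging $\rho$ under the walk gives a cutoff with the right Lipschitz constant on every graph.
\end{remark}

\section{Extraction of a set of small boundary}
\label{sec:sets}

We now show that a level set of one of the functions $f(\cdot,z)$, restricted to a F{\o}lner set, has small boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a non-empty finite set $F$ with $|\partial F|\leq\frac15\TV_n\deg(F)$. If $G$ is finite, take $F=V$. If $G$ is infinite, then $P^n(x,\cdot)$ is not constant in $x$, since walks started more than $2n$ apart have disjoint supports. Thus $\TV_n>0$ by connectivity, and $F$ exists by amenability.

Let $f$ be as in Proposition~\ref{prop:kernel}, and for $z\in V$ and $t\in(0,1)$ set
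\[
W_{z,t}=\{x\in F:f(x,z)>t\}\subseteq S_z.
\]
A ball of radius $n$ has at most $(M+1)^n$ vertices, so by (i) every non-empty $W_{z,t}$ satisfies the required diameter and volume bounds. Only finitely many $z$ contribute to the sums below. By (ii),
\begin{equation}
\label{eq:volume}
\sum_z\int_0^1\deg(W_{z,t})\,dt=\sum_{x\in F}\deg(x)\sum_zf(x,z)\geq\frac{11}{20}\deg(F).
\end{equation}
An edge joining distinct vertices $x,y\in F$ belongs to $\partial W_{z,t}$ for a set of $t$ of length $|f(x,z)-f(y,z)|$, and there are at most $\deg(F)/2$ such edges. An edge from $x\in F$ to the complement of $F$ belongs to $\partial W_{z,t}$ for a set of $t$ of length $f(x,z)$. No other edge contributes, so (iii) and (ii) give
\begin{equation}
\label{eq:boundary}
\sum_z\int_0^1|\partial W_{z,t}|\,dt\leq2\TV_n\deg(F)+|\partial F|\leq4\TV_n\cdot\frac{11}{20}\deg(F).
\end{equation}
By \eqref{eq:volume}, the pairs $(z,t)$ with $W_{z,t}\neq\emptyset$ have positive measure. If all of them had $|\partial W_{z,t}|>4\TV_n\deg(W_{z,t})$, then \eqref{eq:volume} would contradict \eqref{eq:boundary}. Some non-empty $W_{z,t}$ therefore has all the required properties.
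\end{proof}

It remains only to absorb our constants into those of the original statement.

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
Let $x$ and $y$ be distinct neighbors. Both $P(x,\cdot)$ and $P(y,\cdot)$ give mass at least $1/(2M)$ to each of $x$ and $y$. Since $P$ contracts total variation, $\TV_n\leq\TV_1\leq1-1/M$, and so $\log(1/\TV_n)\geq1/M$. Also $1/(2M)\leq P(x,y)\leq1/2$, so that $H_n^*\geq H_1\geq(\log2)/(2M)\geq1/(3M)$. Using $3+\log M\leq3M$, we obtain
\[
22D_n\leq22MD_n^*\log\frac1{\TV_n}
\qquad\text{and}\qquad
4H_n+3+\log M\leq13M^3H_n^*\log\frac1{\TV_n}.
\]
As $n\log(M+1)\leq2Mn$, the set given by Theorem~\ref{thm:main} satisfies the conclusion with $C=22M^3$.
\end{proof}

\end{document}
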